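\documentclass[12pt]{iopart}
\usepackage{iopams}

\newcommand{\cL}{{\mathcal L}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\Rp}{{\rm Re}\,}
\newcommand{\Ip}{{\rm Im}\,}

\begin{document}

\title[Translation invariance, resonance, and quantum ergodicity]
{Translation invariance, resonance, and quantum ergodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the ergodic subspaces of generic translation-invariant spin
chains. For almost every nearest-neighbour interaction on a ring of
$N\geq5$ sites with $d$ states each, the integer relations among the
energy levels are generated by $N-2$ identities between traces over
momentum sectors. A typical unitary trajectory therefore fills a torus of
dimension $d^N-N+1$, and the first resonance occurs at an order close to
$d^N/N$, which we find exactly. In particular, the levels and the gaps are
nondegenerate, as conjectured by Huang and Harrow. This removes the
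spectral hypothesis from known theorems on the thermalisation of generic
chains.
\end{abstract}

Suppose that $N$ identical spins are arranged on a ring, with the same
interaction $h$ between any two neighbours, so that the Hamiltonian is
\begin{eqnarray}
H(h)=\sum_{x=1}^N h_{x,x+1}. \label{eq:H}
\end{eqnarray}
Which part of the state space does the trajectory
$|\psi_t\rangle=\rme^{-\rmi Ht}|\psi_0\rangle$ fill when $h$ is generic?
Are the energy levels, which are exponentially many functions of a fixed
number of parameters, incommensurate enough for the system to reach
thermal equilibrium?

For a Hamiltonian that is generic among all Hermitian matrices of size
$D$, Brody, Hook and Hughston~\cite{bhh} identified the ergodic subspaces
as the $(D-1)$-tori of relative phases, and showed that the time-averaged
state is a grand canonical density matrix in $D-1$ commuting observables.
They left open what this implies for macroscopic systems. Ergodicity on
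the full torus requires the absence of resonances of every order, where a
resonance of order $k$ is an equality between two sums of $k$ levels that
are not rearrangements of one another. The absence of orders one and two,
that is, of degenerate levels and gaps, is the usual hypothesis of
equilibration theorems~\cite{reimann,linden,short}. The higher orders
govern the higher moments of the trajectory~\cite{mark}.

For qubit lattices whose local terms can be varied independently, generic
absence of resonances was proved by Huang~\cite{huang} at order two, and
recently by Lee, Pilatowsky-Cameo and Choi~\cite{lee} at all orders. Much
less is known under translation invariance. Keating, Linden and
Wells~\cite{klw} proved that the levels of (\ref{eq:H}) are generically
distinct for qubits when $N$ is an odd prime. Huang and Harrow~\cite{hh}
conjectured that both the levels and the gaps are generically distinct,
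for any local dimension and any range of interaction. The thermalisation
theorems of~\cite{hh,pc} assume this property, and the unconditional
result of~\cite{shiraishi} secures it by a perturbation that breaks
translation invariance. Here we prove the two conjectures for every
$N\geq5$, and find the resonances of all orders.

Each site has $d$ states, and $D=d^N$. We call an eigenvalue $K$ of the
translation operator $T$ a momentum, so that $K^N=1$, and write $D_K$ for
the dimension of the corresponding sector. We set
$r_K=\sum_j K^j$, the sum being over $1\leq j\leq N$ with $\gcd(j,N)=1$.
Let $D_*\sim d^N/N$ be the number of aperiodic necklaces of length $N$ in
$d$ colours. The joint eigenstates $|E_a\rangle$ of $H$ and $T$ have
energies $E_a$ and momenta $K_a$, and we write
$\langle E_a|\psi\rangle=\sqrt{p_a}\,\rme^{\rmi\phi_a}$. Our result is the
following.

\medskip
\noindent{\bf Ergodic theorem for spin chains}. \textit{Let $d\geq2$ and
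$N\geq5$. For almost every Hermitian $h$, the levels of $H(h)$ satisfy an
integer relation $\sum_ac_aE_a=0$ if and only if $c_a=c(K_a)$ depends only
on the momentum, and
\begin{eqnarray}
\sum_Kc(K)D_K=0,\qquad\sum_Kc(K)r_K=0. \label{eq:rel}
\end{eqnarray}
The lowest order of a resonance is exactly $D_*$. If all the $p_a$ are
positive, the trajectory is uniformly distributed over the torus of
dimension $D-N+1$ obtained by fixing the $p_a$ and the angles
$\sum_ac(K_a)\phi_a$ for the integer solutions of (\ref{eq:rel}). Moreover,
given any translation-invariant Hamiltonian $H_0$, for almost every $h$
the sum $H_0+H(h)$ has no resonance of order less than $D_*$.}
\medskip

Since $D_*\geq6$, the last assertion and Fubini's theorem give both
conjectures of~\cite{hh} for interactions of any range. The theorem also
shows that the conclusions of~\cite{bhh,lee} on ergodicity do not carry
over unchanged to (\ref{eq:H}). There are $N-2$ additional conserved
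angles, and the full torus is never filled. However, no moment of
$|\psi_t\rangle\langle\psi_t|$ of order less than $D_*$ can detect them.

The earlier proofs exhibit one Hamiltonian without resonances. We instead
let $h$ be complex, and study how the levels are permuted when $h$
describes a closed loop. Two solvable families supply most of the
permutations that we need, and an isolated level crossing then forces any
identity among the levels to treat those of a sector alike. The
continuation of Bethe roots that we use comes from work on the asymmetric
exclusion process~\cite{gm,prolhac}. The use of conical crossings to prove
rational independence is due to Boscain \textit{et al}~\cite{boscain}, and
our passage from $d-1$ to $d$ is modelled on the separation of charge and
spin in~\cite{ogata}.

We begin with the relations that are always present. The permutation $T^j$
of the sites has $g=\gcd(j,N)$ cycles, and neighbouring sites lie in
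different cycles unless $g=1$. Hence $\tr(T^jH)$ equals $Nd^{g-2}\tr h$ if
$g>1$, and $N\tr(h\Xi)$ if $g=1$, where $\Xi$ exchanges two sites. Since
the projector onto a sector is $N^{-1}\sum_jK^{-j}T^j$, we obtain
\begin{eqnarray}
\sum_{a:\,K_a=K}E_a=D_K\,\frac{N\tr h}{d^2}
+r_K\left(\tr(h\Xi)-\frac{\tr h}{d}\right). \label{eq:trace}
\end{eqnarray}
Thus a relation that is constant on sectors holds for all $h$ precisely
when (\ref{eq:rel}) is satisfied. The two conditions in (\ref{eq:rel}) are
independent, because $\sum_Kr_K=0$ and $r_1\neq0$.

Two examples show that the restriction $N\geq5$ is needed for qubits. If
$N=3$, the sectors $K=\rme^{\pm2\pi\rmi/3}$ are two-dimensional and have
equal traces, so there is always a resonance of order two. If $N=4$, each
of the sectors $K=\pm\rmi$ is a spin-one multiplet, built from the
configurations $1000$, $1100$ and $1110$. The Ising coupling vanishes on
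these, and by rotation so does every symmetric coupling of two spins. The
remaining traceless terms are components of vector operators, and act as
components of the spin. Every traceless $H(h)$ therefore has a zero
eigenvalue in both sectors.

For the general case, let $\cL$ be the complex vector space of all
operators (\ref{eq:H}), Hermitian or not. Let $\chi_K(E,H)$ be the
characteristic polynomial of $H\in\cL$ in the sector $K$. Outside a
hypersurface in $\cL$, the distinct roots of each $\chi_K$ are locally
analytic. From now on a \textit{level} means one of these analytic
functions near a fixed base point. Continuation along loops gives a group
$G$ of permutations of the levels, whose orbits in a sector correspond to
the distinct irreducible factors of $\chi_K$. For levels $a,b$ of one
sector, we write $a\sim b$ if $c_a=c_b$ in every real linear relation
$\sum c_aE_a=0$, among the levels of all sectors, that holds identically
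in $H$. Identities survive continuation, so this equivalence is invariant
under $G$. We shall prove two statements.

\medskip
\noindent{\bf Irreducibility lemma}. \textit{If $d,N\geq2$ and
$(d,N)\neq(2,4)$, then each $\chi_K$ is irreducible. In particular, its
roots are generically simple.}

\medskip
\noindent{\bf Equivalence lemma}. \textit{If $d\geq2$ and $N\geq5$, then
all levels of a sector are equivalent.}
\medskip

The theorem follows from these by the polynomial argument
of~\cite{klw,hh}. Let $c$ be an integer vector that is not constant on
sectors, and form the product of $\sum_ac_aE_{\pi(a)}$ over all
permutations $\pi$ that preserve the sectors. This product is symmetric in
the eigenvalues of each sector, so it is a homogeneous polynomial $\Phi_c$
on the translation-invariant operators. By the lemmas, $\Phi_c(H(h))$ is
not identically zero. Neither is $\Phi_c(H_0+H(h))$, of which it is the
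part of top degree. The Hermitian zeros of these countably many
polynomials form a null set. Together with (\ref{eq:trace}), this gives
the classification of relations.

It follows that each side of a resonance contains a whole sector. An
aperiodic necklace contributes one state to every sector, and a periodic
one contributes none to the sectors $K=\rme^{\pm2\pi\rmi/N}$. Thus
$D_K\geq D_*$, and by (\ref{eq:trace}) these two sectors give $H(h)$ a
resonance of order $D_*$. Finally, by the Kronecker--Weyl theorem, the
phases $E_at$ are uniformly distributed over the subgroup of the $D$-torus
annihilated by the integer relations. These form a primitive lattice of
rank $N-2$, so the subgroup is a torus of dimension $D-N+2$. It contains
the overall phase, whose removal leaves $D-N+1$.

To find elements of $G$ we use subfamilies of $\cL$ whose spectra are
known. Several levels may lie over, that is, tend to, a single eigenvalue
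of a subfamily. Nevertheless, a loop in the subfamily along which distinct
eigenvalues of a sector do not meet can be displaced slightly off the
excluded hypersurface. We call the resulting element of $G$ a
\textit{lift}. It carries the levels over an eigenvalue to the levels over
the continuation of that eigenvalue. Similarly, if $A$ is diagonalisable
with eigenprojectors $\Pi$, the first-order shifts of the eigenvalues of
$A+\epsilon A'$ are the eigenvalues of the matrices
$\Pi A'\Pi$~\cite{kato}. We call these matrices the \textit{tangent
family} at $A$. Its loops also have lifts, for small $\epsilon$.

Label the states of a site by colours $\alpha=0,\ldots,d-1$, and let
$M_\alpha$ count the sites of colour $\alpha$. We take the base point in
the ball of radius $2N$ about a field $\sum\mu_\alpha M_\alpha$, where the
$\mu_\alpha$ are generic and so large that distinct eigenvalues of the
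field cannot merge within the ball. Each level $a$ then has a
\textit{content} $w(a)$, the list of the values of the $M_\alpha$. The
content is preserved by loops in the ball, and can be followed along
generic paths of operators that commute with every $M_\alpha$. Evaluating
an identical relation on fields gives $\sum_ac_aw(a)=0$. Comparing this
with the same equation for the continued relation, we obtain a criterion.

\smallskip
\noindent(a) \textit{If an element of $G$ exchanges two levels $a,b$ of
different content, and preserves the content of every other level, then
$a\sim b$.}
\smallskip

We treat qubits first. For $N=2$, and any $d$, the operator (\ref{eq:H})
is an arbitrary matrix in each sector, and $\chi_K$ is irreducible. We may
therefore assume $N\geq3$. Write $n_x=\sigma^+_x\sigma^-_x$ and
$Z_x=2n_x-1$, and define
\begin{eqnarray}
M=\sum_xn_x,\qquad V=\sum_xn_xn_{x+1},\qquad
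X=\sum_x(\sigma^+_x+\sigma^-_x), \nonumber\\
J_+=J_-^\dagger=\sum_x\sigma^+_x\sigma^-_{x+1},\qquad
W=\sum_x(\sigma^+_x\sigma^+_{x+1}+\sigma^-_x\sigma^-_{x+1}).
\end{eqnarray}
The content is now the value $m$ of $M$, which we call the weight. Put
$\eta=\rme^{\rmi\pi/N}$ and $\omega=\eta^2$. By the Jordan--Wigner
transformation~\cite{lsm}, the eigenstates of $J_+$ of weight $m$ are
labelled by the sets $S$ of $m$ distinct solutions of $z^N=(-1)^{m-1}$.
Write $P_j(S)=\sum_{z\in S}z^j$. The momentum is $\prod_{z\in S}z$, the
eigenvalue is $P_1$, and
\begin{eqnarray}
\langle S|V|S\rangle=(m^2-|P_1|^2)/N. \label{eq:V}
\end{eqnarray}
Two numbers are determined by their sum and product. Hence an operator
that conserves weight and momentum and is at most quartic in the fermions,
such as $V$, is diagonal among the sets with given $m$ and $P_1$. We take
the base point very close to $J_++\mu M$, so that each level carries a
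label $(m,P_1)$. Within a sector, levels of weight at most two are
determined by their labels. For even $N$ we shall use the fact that sets
of odd weight lie in ${\mathbb Q}(\omega)$, that sets of even weight lie in
$\eta{\mathbb Q}(\omega)$, and that
\begin{eqnarray}
{\mathbb Q}(\omega)\cap\eta{\mathbb Q}(\omega)=\{0\}. \label{eq:field}
\end{eqnarray}

The first solvable family is the XY chain with a conserved current
$J=(J_+-J_-)/2\rmi$:
\begin{eqnarray}
H=\frac{t}{2}(J_++J_-)+\mu\Big(M-\frac{N}{2}\Big)+\gamma W+sJ.
\label{eq:XY}
\end{eqnarray}
The solutions of $z^N=(-1)^{m-1}$ consist of pairs $\rme^{\pm\rmi k}$ with
$0<k<\pi$, and possibly the points $\pm1$. Let $\nu_k=1,0,-1$ according as
the pair is full, singly occupied or empty in $S$. The operator $W$ only
connects the full and empty states of each pair, so the eigenvalues are
$e_S+s\,\Ip P_1(S)$, where
\begin{eqnarray}
e_S=\sum_k\nu_k\Lambda_k+\sum_{z=\pm1}\Big(n_z-\frac12\Big)(\mu+tz),
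\nonumber\\
\Lambda_k^2=(\mu+t\cos k)^2+4\gamma^2\sin^2k. \label{eq:e}
\end{eqnarray}
Here $n_z$ is the occupation of $z$, and both sums are restricted to the
modes of the relevant parity. The linear factors
$\mu+t\cos k\pm2\rmi\gamma\sin k$ are all distinct, for the two parities
taken together. Hence there is a loop that reverses any one $\Lambda_k$
and no other, and the functions $\Lambda_k$, $\mu$, $t$ are linearly
independent. We call the lift of such a loop a \textit{flip}. It exchanges
the full and empty states of one pair, and leaves the sets of the other
parity alone.

The second solvable family is the XXZ chain $J_++qJ_-+UV+\mu M$. Its Bethe
equations and energies are
\begin{eqnarray}
\fl z_j^N=(-1)^{m-1}\prod_{l=1}^m\frac{q+z_jz_l-Uz_j}{q+z_jz_l-Uz_l},
\qquad E=\mu m+\sum_{j=1}^m\Big(z_j+\frac{q}{z_j}\Big). \label{eq:bethe}
\end{eqnarray}
By the implicit function theorem, each set $S=\{\zeta_j\}$ extends to a
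unique solution that is analytic near $U=q=0$. The product of the $z_j$
remains equal to $K$. The Bethe vectors reduce at $U=q=0$ to the states
$|S\rangle$, so they form a basis nearby. We write $E_S(U,q)$ for the
energy at $\mu=0$. We claim that if $z\in S$ and $z\omega^{-m}\notin S$,
then a loop in $U$ at $q=0$ continues $E_S$ into $E_{S'}$, where
\begin{eqnarray}
S'=\omega\left[(S\setminus\{z\})\cup\{z\omega^{-m}\}\right].
\label{eq:jump}
\end{eqnarray}
We call its lift a \textit{jump}.

To see this, put $\rho=m/N$, and let $y(\tau)\sim\rme^\tau$ be the inverse,
for large $\Rp\tau$, of $\tau=(1-\rho)\ln y+\rho\ln(y-1)$. The only
critical point is $y=1-\rho$, where $\Rp\tau$ takes a value $\tau_0$. The
function $y(\tau)$ is analytic for $\Rp\tau\geq\tau_0$, except for
square-root branch points at $\tau_0\pm\rmi\pi\rho$ modulo $2\pi\rmi$.
These correspond to approaching the critical point from above and from
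below. A circuit of $\tau_0+\rmi\pi\rho$ therefore replaces $\ln y(\tau)$
by $\ln y(\tau-2\pi\rmi\rho)$. Write $\zeta_j=\rme^{\rmi\theta_j}$, with
$\zeta_1=z$, and set
\begin{eqnarray}
y_j=y(\tau+\rmi\theta_j),\qquad
\ln U=\frac1m\sum_j(\rmi\theta_j-\ln y_j),\qquad z_j=Uy_j.
\end{eqnarray}
Then $z_j^N(1-U/z_j)^m$ and $(-1)^{m-1}\prod_l(1-U/z_l)$ both equal
$(-1)^{m-1}U^N\rme^{N\tau}$, so (\ref{eq:bethe}) holds with $q=0$. As
$\Rp\tau\to\infty$ we have $U\sim\rme^{-\tau}$ and $z_j\to\zeta_j$. Now
bring $\tau$ in along the line $\Ip\tau=\pi\rho-\theta_1$, circle the
branch point of $y_1$, and return. No other $y_j$ branches there, because
$z\omega^{-m}\notin S$. On the return $\ln y_1$ has decreased by
$2\pi\rmi\rho$ asymptotically, and $U\sim\omega\rme^{-\tau}$. This proves
(\ref{eq:jump}). We draw three consequences, each for a fixed sector.

\smallskip
\noindent(b) \textit{If $\gcd(m,N)=1$, the levels of weight $m$ are simple
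roots of $\chi_K$, and are connected by jumps.}
\smallskip

Apart from the overall rotation, a jump or its inverse moves an element to
an empty neighbouring position on the $N$-cycle $z\mapsto z\omega^m$. Any
set can thus be reached up to a rotation $\omega^j$. If that set has the
same momentum, then $\omega^{jm}=1$, so $\omega^j=1$. The characteristic
polynomial of $J_++UV$ for the given $m$ and $K$ is therefore a power of
an irreducible polynomial. It has a simple root at large $U$, arising from
the state with $m$ consecutive particles, so the power is one.

\smallskip
\noindent(c) \textit{Let $N\geq6$ be even. A level of weight $N/2$ that
lies over $E_S(U,0)+\mu m$, with $S\neq-S$, can be moved to weight $N/2+2$
or $N/2-2$ by jumps and a flip.}
\smallskip

Choose $z\in S$ with $-z\notin S$. A jump replaces $P_1$ by
$\omega(P_1-2z)$, so we may assume that $P_1\neq0$. Two jumps of the same
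element replace $S$ by $\omega^2S$. The $N/2$ numbers
$\Rp(\omega^{2j}P_1)$ so obtained sum to zero, and do not all vanish. On
the other hand, a set of weight $N/2$ with every pair singly occupied has
$\Rp P_1=0$ if $N/2$ is even, and $\Rp P_1=\pm1$ if $N/2$ is odd. In either
case we can reach a label that no such set has, and a flip then changes
the weight.

\smallskip
\noindent(d) \textit{For odd $N$, flips and jumps connect any two levels
of equal parity. For even $N\geq6$, they connect any two levels of odd
weight.}
\smallskip

A set with $m>N/2+1$ has a full pair, and a set with $m<N/2-1$ has an
empty pair. Flips thus bring every level to $|m-N/2|\leq1$. For odd $N$
the weights $(N\pm1)/2$ are prime to $N$, and (b) applies. For even $N$,
an odd level reaches one of the weights $N/2\pm1$ if $4$ divides $N$, and
by (c) one of the weights $N/2\pm2$ otherwise. These are again prime to
$N$, and it remains to connect the lower weight to the upper one. The
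level $o=\{K\}$ of weight one can be flipped through all odd weights up to
$N-3$, and up to $N-1$ if $K=\pm1$. This suffices unless $N=6$ and
$K\neq\pm1$. In that case the only sets of weight three are
$\{K,-K,-1/K\}$ and its rotations by $\omega^{\pm2}$. They have distinct
labels and are connected by jumps, which proves (d).

The connected group $SU(2)$ of spin rotations acts on $\cL$ and preserves
$\chi_K$, so it preserves each monic irreducible factor. The weights of a
factor are therefore symmetric under $m\mapsto N-m$. For odd $N$ every
factor thus has levels of both parities, and irreducibility follows from
(b) and (d). For even $N\geq6$ it will follow once we exclude a factor $F$
all of whose weights are even. We first show, for even $N\geq4$, that such
a factor can only have the weight $N/2$.

Let $A,A'\in\cL$ commute, be diagonalisable, and conserve parity. The
eigenvalues of $A+sA'$ are then straight lines $\ell(s)$, and we suppose
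that no line belongs to both parities. Let $\ell$ be a root of $F$ of
multiplicity $r$. When $\epsilon X$ is added, the corresponding roots of
$F$ have the sum $r\ell(s)+\epsilon^2\kappa(s)+\cdots$. Writing this sum as
a contour integral of $E\,\partial_EF/F$ shows that $\kappa$ is rational,
and is regular except where $\ell$ meets another root of $F$. By
second-order perturbation theory, $\kappa$ is also a sum of $r$
eigenvalues of
\begin{eqnarray}
\sum_{\ell'\ {\rm odd}}
\frac{\Pi_\ell X\Pi_{\ell'}X\Pi_\ell}{\ell(s)-\ell'(s)}. \label{eq:second}
\end{eqnarray}
At a pole of $\kappa$, therefore, three lines are concurrent: $\ell$, a
second even line, and an odd line coupled to $\ell$ by $X$. We apply this
observation twice to a root of $F$ with label $(m,P_1)$, where $m\neq N/2$.

First take $A=J_++UV$ and $A'=M$, with $U$ small and generic. Since
$[\sum\sigma^+_x,\sum\sigma^-_x]=2M-N$, we have $\kappa\sim r(2m-N)/s$ at
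infinity, so $\kappa$ has a pole. The three concurrent lines have slopes
$m$, $m\pm1$, and an even number other than $m$. On these lines $E_S(U,0)$
is an affine function of the weight, identically in $U$. At order zero,
$P_1$ is affine in the weight, with a slope $\Delta$ that lies in
$\eta{\mathbb Q}(\omega)$. At first order, (\ref{eq:V}) is a quadratic in
the weight with leading coefficient $(1-|\Delta|^2)/N$, so $|\Delta|=1$.
The odd line has the label $P_1\pm\Delta$, which vanishes by
(\ref{eq:field}). Thus $|P_1|=1$.

Next take the pencil (\ref{eq:XY}), with $A'=J$ and generic $t,\mu,\gamma$.
For even $N$ the second sum in (\ref{eq:e}) is absent for even sets, and
equals $\pm\mu$ or $\pm t$ for odd sets. By linear independence, an odd
line cannot be concurrent with two even ones, so $\kappa$ has no pole. If
$\Ip P_1\neq0$, then by (\ref{eq:field}) no odd line is parallel to $\ell$.
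Then $\kappa$ vanishes at infinity, and hence identically. But at fixed
$s$ and large $\mu$, (\ref{eq:second}) gives $\kappa\sim r(2m-N)/\mu$. We
conclude that $P_1$ is real, so $P_1=\pm1$, contrary to (\ref{eq:field}).

Thus $F$ has only the weight $N/2$, and $4$ divides $N$. We record the
outcome in the exceptional case.

\smallskip
\noindent(e) \textit{If $(d,N)=(2,4)$, an irreducible factor either has the
content $(3,1)$, or has no content other than $(2,2)$.}
\smallskip

Now let $N\geq8$. By (c), every level of $F$ has $P_1=0$. No flip can
change its weight, so all the $\nu_k$ vanish as well. Hence the roots of
$F$ vanish on the whole family (\ref{eq:XY}). The sum of their squares is
a rotation-invariant quadratic form on $\cL$, nonnegative on Hermitian
elements, so its Hermitian zeros form a rotation-invariant linear space.
The rotations of (\ref{eq:XY}) span all fields, all symmetric couplings
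and all antisymmetric couplings. It follows that \textit{every} traceless
element of $\cL$ is singular. This is what happens for $N=4$. We shall
exclude it for $N\geq8$ by finding a traceless element that is invertible.

Put $m=N/2$ and $H_1=J_++qJ_-+\frac14U\sum Z_xZ_{x+1}$. The eigenvalues of
$H_1$ at weight $m$ are $E_S-UN/4$. Let $\cZ$ be the collection of sets for
which this vanishes identically in $U$ and $q$. At $q=0$ such an identity
survives jumps and forces $P_1=0$. As in the proof of (c), we infer that
$S=-S$ for $S\in\cZ$, so that $P_j=0$ for odd $j$. We claim that
\begin{eqnarray}
P_2(S)\neq0\qquad{\rm for}\ S\in\cZ. \label{eq:P2}
\end{eqnarray}

Set $U=2\epsilon$, $q=\epsilon^2$ and $z_j=\epsilon(1+u_j)/u_j$. The Bethe
equations say that $u_j=u(\epsilon/\zeta_j)$, where $u(\xi)$ is the small
solution of
\begin{eqnarray}
u=\xi\sqrt{1-u^2}\,\rme^{\varphi(u)},\qquad
\varphi(u)=\frac1N\sum_l\ln\frac{1+u_l/(1-u)}{1-u_l/(1+u)}.
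\end{eqnarray}
Let $f(u)=1/(u-u^3)$, and expand $f(u(\xi))=\sum_{n\geq-1}f_n\xi^n$. The
constant term is $f_0=-\varphi'(0)=m^{-1}\sum_lu_l^2/(1-u_l^2)$, and
consequently
\begin{eqnarray}
\frac{E_S-UN/4}{\epsilon}=\sum_j\Big[f(u_j)-\frac{u_j^2}{1-u_j^2}\Big]
=\sum_{n\neq0}f_n\epsilon^nP_{-n}. \label{eq:series}
\end{eqnarray}
Let $2s$ be the least positive index with $P_{-2s}\neq0$, which exists
because $P_{-N}=-m$. For $\varphi=0$ the solution is
$u=\xi/\sqrt{1+\xi^2}$. Expanding the summand of $\varphi$ in powers of
$\epsilon/\zeta_l$, and writing $\lambda(u)=1-(1-u)^{-2}$, we find
\begin{eqnarray}
\varphi(u)=\frac{(-1)^{s-1}\epsilon^{2s}P_{-2s}}{2sN}
\left[\lambda(u)^s-\lambda(-u)^s\right]+O(\epsilon^{2s+1}). \label{eq:phi}
\end{eqnarray}
For $\varphi=0$ the function $f(u(\xi))$ is odd, and its change to first
order in $\varphi$ is $\varphi\,\xi\,\rmd f/\rmd\xi$. The even coefficients
$f_n$ are therefore $O(\epsilon^{2s})$, and to leading order $f_{2s}$ is
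the residue at $u=0$ of $(u^{-2}-1)^s\varphi\,\rmd f$. The two terms of
(\ref{eq:phi}) contribute equally to this residue. In the variable
$v=u(1-u)$ we have
\begin{eqnarray}
(u^{-2}-1)\lambda(u)=-\Big(1+\frac2v\Big),\qquad f=\frac1v-\frac1{1-u^2}.
\end{eqnarray}
Writing $(1-u^2)^{-1}=\sum_ja_jv^j$, we obtain
\begin{eqnarray}
f_{2s}=\frac{\epsilon^{2s}P_{-2s}}{sN}\sum_{j=1}^s{s\choose j}2^jj\,a_j
+O(\epsilon^{2s+1}).
\end{eqnarray}
The series $u=v+v^2+2v^3+\cdots$ has positive coefficients, so $a_1=0$ and
$a_j>0$ for $j\geq2$. If $s\geq2$, then (\ref{eq:series}) has a nonzero
term of order $\epsilon^{4s}$, and $S\notin\cZ$. This proves
(\ref{eq:P2}).

For generic small $U,q$ and large $\mu$, the kernel of $H_1+\mu(M-N/2)$ is
spanned by the Bethe vectors with $S\in\cZ$. We perturb this operator by a
small multiple of $Y+Y^\dagger$, where
$Y=\sum\sigma^+_x(Z_{x-1}+\rmi Z_{x+1})$. Direct multiplication gives
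\begin{eqnarray}
\fl [Y,Y^\dagger]=2(2M-N)-2(I_++I_-),\qquad
I_+=I_-^\dagger=\sum_x\sigma^+_x\sigma^-_{x+1}(Z_{x-1}+Z_{x+2}).
\end{eqnarray}
The second-order perturbation matrix on the kernel is the compression of
$\mu^{-1}[Y,Y^\dagger]+O(\mu^{-2})$. It is thus enough to show that the
block of $I=I_++I_-$ indexed by $\cZ$, in the basis of Bethe vectors, has a
determinant that is not identically zero. This block is analytic in $U$
and $q$, so we may evaluate it at $q=0$.

We obtain the diagonal entries from the energy current $Q$, the sum of the
commutators of consecutive bond terms of $H_1$. This is the next conserved
charge of the XXZ chain. It is diagonal on Bethe vectors, with an
eigenvalue $Q_S$ that is the sum of its one-particle
eigenvalues~\cite{kbi,grabowski}. Explicitly,
\begin{eqnarray}
Q=\sum_x\left(q^2\sigma^-_{x-1}Z_x\sigma^+_{x+1}
-\sigma^+_{x-1}Z_x\sigma^-_{x+1}\right)+\frac U2(I_+-qI_-), \nonumber\\
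Q_S=\sum_j\Big(z_j-\frac q{z_j}\Big)\Big(z_j+\frac q{z_j}-U\Big).
\end{eqnarray}
For $S=-S$ and $q=0$, the solution of (\ref{eq:bethe}) is given by
$z_j(z_j-U)=\zeta_j^2$, and is symmetric under $z\mapsto U-z$. Thus
$Q_S=P_2$ is independent of $U$, and the diagonal entries of $I_+$ vanish.
Put $B=\sum_j1/z_j=-UP_{-2}/2$. Differentiation of (\ref{eq:bethe}) at
$q=0$ gives
\begin{eqnarray}
m\,\partial_qz_j=\frac{C\zeta_j^2}{2z_j-U}-B,
\end{eqnarray}
with $C$ independent of $j$. The constancy of $\prod z_j$ requires
$C=2B^2/m$, and hence $\partial_qQ_S=2B^2P_2/m^2+UB$. Since
$\partial_qQ=-UI_-/2$ at $q=0$, the diagonal entries of $I$ are
\begin{eqnarray}
I_{SS}=UP_{-2}\left(1-|P_2|^2/m^2\right). \label{eq:diag}
\end{eqnarray}
The equality $|P_2|=m$ would require all the $\zeta_j^2$ to coincide, and
so $N=4$. In view of (\ref{eq:P2}), the coefficient of $U$ in
(\ref{eq:diag}) is nonzero for $N\geq8$.

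The off-diagonal entries are $O(U^2)$. Indeed, two members $S\neq S'$ of
$\cZ$ with the same momentum differ in at least four elements, since
replacing one couple $\pm\zeta$ by another changes the product. As $I$ is
at most quartic, the entry vanishes at $U=0$. At $U=0$, moreover, $I$ has
no matrix element between $S$ or $S'$ and any set with $P_1=0$. In terms
of free-fermion matrix elements, the coefficient of $U$ is therefore
\begin{eqnarray}
-\sum_{S'':\,P_1(S'')\neq0}
\frac{I_{S'S''}V_{S''S}+V_{S'S''}I_{S''S}}{P_1(S'')}.
\end{eqnarray}
A term contributes only if $S''$ arises from $S$ by replacing two
elements, and $S'$ from $S''$ by replacing two others. Interchanging the
two replacements preserves the numerator, since disjoint quartic monomials
commute, and reverses the sign of $P_1(S'')$. The sum is zero. The block
is thus invertible for small $U\neq0$, and we have found an invertible
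traceless element of $\cL$. This excludes $F$, and proves the
irreducibility lemma for qubits.

We turn to the equivalence lemma for qubits, with $N\geq5$. The first step
is to show that $o=\{K\}$ is equivalent to some level $b=\{z,z'\}$ with
$zz'=K$. From the wave functions $K^x$ and $z^xz'^y-z'^xz^y$ we have
\begin{eqnarray}
\langle b|X|o\rangle\propto\sum_{j=1}^{N-1}(z'^{-j}-z^{-j})
=\frac{2}{1-1/z'}-\frac{2}{1-1/z}\neq0. \label{eq:couple}
\end{eqnarray}

Suppose that $K\neq1$. For odd $N$ choose $b=\{-1,-K\}$. For even $N$
choose $z'\neq\pm z$, which excludes at most four of the $N$ values of $z$.
Among the three numbers $\Ip z$, $\Ip z'$ and $-\Ip K$, no nonempty
collection of the nonzero ones then sums to zero. For odd $N$ this is
because the two nonzero ones are equal. For even $N$ it follows from
(\ref{eq:field}) and from $z'\neq-z,1/z$. In particular, the lines $o$ and
$b$ of (\ref{eq:XY}) have different slopes, and cross at a point $s_0$.

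We take $t,\mu,\gamma$ real and generic, with $\gamma$ small, and claim
that no other two lines of a common sector cross at $s_0$. If $S$ and $S'$
did so, the differences of their intercepts and of their slopes would be a
constant multiple of those of $o$ and $b$. Since $N\geq5$, the difference
$e_b-e_o$ contains functions $\Lambda_k$ of both parities. Hence $S$ and
$S'$ have opposite parities, and the multiple is $\pm1$. By (\ref{eq:e}),
either these sets or their complements have the form $\{K^{\pm1}\}$ and
$\{z^{\pm1},z'^{\pm1}\}$. By our choice of $b$, the condition on the slopes
allows no nontrivial inversion. The only alternative to $o,b$ is thus the
pair of their complements. For odd $N$ these have the wrong parity, and
for even $N$ they have the different momenta $-1/K$ and $1/K$. This proves
the claim.

On the span of $o$ and $b$, the tangent family of $\delta J+X$ at $s_0$ is
a $2\times2$ matrix with unequal diagonal slopes. Its off-diagonal entries
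are nonzero, by (\ref{eq:couple}) and continuity in $\gamma$. A loop in
$\delta$ about one of its branch points exchanges $o$ and $b$. Every other
eigenspace in a sector belongs to a single line, and hence to a single
weight. By (a) we have $o\sim b$.

If $K=1$, take $b=\{\eta,1/\eta\}$ and put $c_N=\cos(\pi/N)$. Consider the
tangent family of $\delta M+V+W$ at $J_+-c_NM$. Here $V$ is diagonal, and
$W$ only connects an even set $S$ disjoint from $b$ with $S\cup b$. By
(\ref{eq:V}), the branch points of this $2\times2$ block are given by
\begin{eqnarray}
2\delta+\frac4N\left[1-c_N^2+|S|-c_N\Rp P_1(S)\right]
=\pm4\rmi\sin\frac{\pi}{N}.
\end{eqnarray}
Now $|S|>c_N\Rp P_1(S)$ unless $S$ is empty. There is therefore a loop
that exchanges the vacuum and $b$ and preserves all other weights, so the
vacuum is equivalent to $b$. Next consider $J_++(1-2c_N)M$, for which $o$
and $b$ have the common eigenvalue $2-2c_N\neq0$. A set of weight three
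with this eigenvalue would have $P_1=4c_N-1$, whereas
$\Rp P_1\leq1+2\cos(2\pi/N)=4c_N^2-1$. In the tangent family of
$\delta M+X$, the levels $o,b$ thus form a block of their own, and so does
the vacuum. A lift exchanges $o$ and $b$ while fixing the vacuum, and again
$o\sim b$.

Every flip or jump fixes $o$ or $b$, and hence preserves their equivalence
class. For odd $N$, (d) shows that this class is the whole sector. For even
$N$ it contains all the odd levels, and at least $2^{N/2-2}$ even levels
obtained from $b$ by flips. We have
$\tr[T^j(-1)^M]=(1+(-1)^{N/g})^g$, with $g=\gcd(j,N)$. The number of even
levels in a sector thus exceeds the number of odd ones by at most
\begin{eqnarray}
\frac1N\left[2^{N/2}+(N-2)2^{N/4}\right]<2^{N/2-1}.
\end{eqnarray}
The class therefore contains more than half of the sector. Since $G$ is
transitive, all classes have the same size, so there is only one. This
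completes the proof for qubits.

For $d\geq3$ and $N\geq3$ we argue by induction on $d$. Let $\cL_\alpha$
consist of the elements of $\cL$ that commute with $M_\alpha$. Let $G'$ be
the group generated by the lifts from all the $\cL_\alpha$, and by the
loops within the ball containing the base point. Loops of one-site fields
show that $G'$ realises every permutation of the colours on contents. We
shall prove that $G'$ is transitive on each sector.

\smallskip
\noindent(f) \textit{Let a level have content $(w_\alpha,w')$, with
$n=N-w_\alpha\geq2$. For the ring of $n$ sites and $d-1$ colours there is
an irreducible factor having the content $w'$, such that lifts from
$\cL_\alpha$ can replace $w'$ by any other content of that factor.}
\smallskip

Regard the sites of colour $\alpha$ as vacancies, and the others as $n$
particles, numbered cyclically. States are functions of the positions of
the particles and of the word formed by their colours, invariant under
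simultaneous cyclic renumbering. Let $R_j$ move particle $j$ one step to
the right if that site is vacant, and put $R=\sum_jR_j\in\cL_\alpha$. If
$A_j$ projects onto configurations in which particle $j+1$ immediately
follows particle $j$, then
\begin{eqnarray}
[R,R_j^\dagger]=A_j-A_{j-1}.
\end{eqnarray}
Thus $R$ is normal, and the compression of $A_j$ to an eigenspace of $R$ is
independent of $j$. The space of positions splits under renumbering into
free-fermion spaces with twisted boundary conditions, in which
(\ref{eq:V}) and the remark following it still hold. So on the eigenspace
with eigenvalue $P_1$, each $A_j$ compresses to the positive scalar
$(n^2-|P_1|^2)/Nn$. In the tangent family at $R$, an interaction $h'$
between adjacent particles therefore acts on the word as a nonzero multiple
of $\sum_jh'_{j,j+1}$, and fields act as fields. This is the ring of $n$
sites and $d-1$ colours, which proves (f).

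Given an orbit of $G'$, choose a level in it and let $\alpha$ be its rarest
colour. By (f), (e) and the induction hypothesis, we can reach the content
$(w_\alpha,n-1,1,0,\ldots)$, unless $d=3$, $N\in\{4,5,6\}$, and the content
is a permutation of $(N-4,2,2)$. We then apply (f) again, with a colour
that occurs once as the vacancy. Since $w_\alpha\leq N/3$, the exception
does not arise at this step, and we reach $(N-2,1,1,0,\ldots)$ up to a
permutation. A sector has $N-1$ states of this content, labelled by the
separation of the two rare colours. Let one of these move to the right,
with amplitude $1$ past the common colour and amplitude $u$ past the other
rare colour. The characteristic polynomial is $E^{N-1}-uK^{\pm1}$. These
levels are therefore simple, and lie in one orbit of $G'$.

It remains to exclude, for $d=3$ and $N=4,5,6$, an orbit whose contents are
all permutations of $(N-4,2,2)$. Fix a colour $\alpha$ with $w_\alpha=2$.
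Under lifts from $\cL_\alpha$ the count $w_\beta$ of another colour could
then take at most two values, neither greater than two. Make the sites of
colour $\alpha$ immobile. They cut the ring into two open qubit chains, one
of which may be empty, and they can exert arbitrary fields on the left and
right ends. There are three cases. If just one chain has length at least
two, retain only the one-site terms. Its two end sites feel fields that no
other site feels, so they can be reversed independently, giving three
values of $w_\beta$. If both chains have length two, their common
Hamiltonian is an arbitrary $4\times4$ matrix. Its eigenvalues can be
permuted at will, and we reach $w_\beta\geq3$. If both have length one, the
configuration is $\alpha\beta\alpha\beta$ for some colour $\beta$, and
$K=\pm1$. Hopping and the Ising coupling join this state to
$\alpha\alpha\beta\beta$ in an irreducible $2\times2$ block, which returns
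us to the first case. Thus $G'$ is transitive, and the irreducibility lemma
is proved.

To obtain the equivalence lemma for $d\geq3$, let the qubit operators act
on the colours $0$ and $1$, keeping generic fields for the other colours.
Any other colours present are immobile, and cut the ring into open chains.
We must check that the two loops to which we applied (a) preserve the
contents of the additional levels. On open chains a diagonal similarity
transformation shows that the eigenvalues of $pJ_++qJ_-+\mu M$ have the
form $\mu m+{\rm const}\times\sqrt{pq}$. At the crossing used for $K=1$ we
have $q=0$ and $\mu\neq0$. At the crossing used for $K\neq1$, with
$\gamma=0$, the ratio $\mu^2/pq=4\mu^2/(t^2+s_0^2)$ is a nonconstant
function of the generic parameters $t,\mu$. In both cases open-chain
eigenvalues of different content are distinct at the crossing, and along a
generic path to it. They remain so for small $\gamma$ and on a small loop.
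Hence (a) still applies, and the qubit argument shows that all levels of a
sector involving only the colours $0$ and $1$ are equivalent. By symmetry
the same holds for any two colours.

Let $o_{\alpha\beta}$ be the level with one site of colour $\beta$ and
$N-1$ of colour $\alpha$. We have shown that
$o_{\alpha\beta}\sim o_{\beta\alpha}$. Consider the family spanned by the
content-conserving operators and the conversions
$\beta\beta\leftrightarrow\beta'\beta'$ of neighbouring sites. Its lifts fix
$o_{\alpha\beta}$. By the tangent family in (f), with $n=2$, one of them
carries a level with two sites $\beta$ on a background $\alpha$ to a level
with two sites $\beta'$. Hence $o_{\alpha\beta}\sim o_{\alpha\beta'}$, and
all the levels $o_{\alpha\beta}$ of a sector lie in one class. A lift from
$\cL_\alpha$ permutes those with first index $\alpha$, so $G'$ preserves
this class. Since $G'$ is transitive, the class is the whole sector. This
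completes the proof of both lemmas, and of the theorem.

We can now return to the question of equilibrium. A countable union of null
sets is null, so almost every $h$ satisfies the theorem for all $N\geq5$ at
once. For $k<D_*$ the time average of
$(|\psi_t\rangle\langle\psi_t|)^{\otimes k}$ then equals its average over
independent phases, because only resonances of order $k$ could distinguish
the two. For $k=1$ this gives the equilibrium state
$\sum_ap_a|E_a\rangle\langle E_a|$ of~\cite{bhh}. For $k=2$ it gives the
bound $\|O\|^2\sum_ap_a^2$ on the temporal variance of the expectation of
an observable $O$~\cite{short}.

Nondegeneracy of the gaps is also the only spectral hypothesis in
Theorem~1 of Pilatowsky-Cameo and Choi~\cite{pc}. Their conclusion
therefore holds for almost every qubit chain (\ref{eq:H}), in the following
form. There is a $\beta_*>0$, independent of $N$, with this property. Let
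$0\leq\beta<\beta_*$ and $\rho_\beta=\rme^{-\beta H}/\tr\rme^{-\beta H}$.
Draw the initial state from an ensemble of product states whose average
state has maximal entropy among such ensembles with mean energy
$\tr(\rho_\beta H)$. Then the trace distance between the evolved state and
$\rho_\beta$ on a fixed block of sites, averaged over time and over the
ensemble, is $O(N^{-1/2+\delta})$ for every $\delta>0$. For these initial
states and for local observables, the $D-1$ parameters of the grand
canonical state of~\cite{bhh} can thus be replaced by the temperature
alone.

Several questions remain open. Our argument gives no lower bound on the
distance from a resonance, and hence no timescale for equilibration. It
concerns almost every interaction, and does not decide the matter for a
prescribed one, such as the Ising chain in a tilted field. It is also
confined to one dimension, where the two solvable families are available.
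The corresponding conjecture for periodic lattices of higher
dimension~\cite{pc} would seem to require a different source of
permutations of the levels.

\end{document}
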